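\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Kd}{K^{\dagger}}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spa}{Spa}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Extensions on the Fargues--Fontaine curve via companion matrices]
{Extensions of Semistable Bundles on the Fargues--Fontaine Curve via Companion Matrices}
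\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birkbeck, Feng, Hansen, Hong, Li, Wang and Ye determined which vector bundles on the Fargues--Fontaine curve are extensions of two given semistable bundles. We give a short proof of their theorem, and of its multi-step version, that uses no diamonds, moduli spaces or dimension counts. The extension comes from one explicit companion matrix. Dwork's trick identifies the bundle defined by this matrix, and de Jong's reverse slope filtration supplies the subbundles. Each of these two steps rests on a single norm estimate, and both are proved in full.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a nonarchimedean local field $E$ with residue field $\Fq$, and a complete algebraically closed nonarchimedean field $F$ containing $\Fq$. We allow $E$ to have either characteristic. Write $X$ for the Fargues--Fontaine curve of the pair $(E,F)$ \cite{FF}.

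A vector bundle on $X$ is determined by its Harder--Narasimhan (HN) polygon, so it is natural to ask which polygons belong to extensions of two given bundles. For semistable bundles the answer was found in \cite{BFH}, and Hansen \cite{Han} deduced from it the closure relations among the HN strata of the stack of vector bundles. The proof in \cite{BFH} develops a dimension theory for diamonds, applies it to spaces of bundle maps, and then establishes two families of inequalities between areas of polygons. Later, Hong \cite{Hon1,Hon2} and Chen--Tong \cite{CT} treated extensions of bundles that need not be semistable, and Viehmann \cite{Vie} treated arbitrary reductive groups by way of the $B_{\mathrm{dR}}^+$-Grassmannian.

In this paper we prove the theorem of \cite{BFH} by semilinear algebra over a field.

\subsection{Statement of results}

For $\lambda=d/h\in\Q$, in lowest terms with $h>0$, there is a stable bundle $\cO(\lambda)$ on $X$ of rank $h$ and degree $d$. Its definition is recalled in \S\ref{ss:modules}.

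\begin{thm}[Fargues--Fontaine, Hartl--Pink, Kedlaya]\label{classification}
Every vector bundle on $X$ is a direct sum of bundles $\cO(\lambda)$.
\end{thm}

See \cite[Th\'eor\`eme 8.2.10]{FF}, and also \cite{HP,Ked05}. By a \emph{polygon} we mean the graph of a concave piecewise linear function on an interval $[0,n]$ that starts at the origin and has its vertices in $\Z^2$. The two endpoints count as vertices. For $\cE=\bigoplus_j\cO(d_j/h_j)$, the polygon $\HN(\cE)$ is obtained by joining the vectors $(h_j,d_j)$ in order of decreasing slope. The notation $P\le Q$ means that $P$ and $Q$ share their endpoints and $P(t)\le Q(t)$ for all $t$. The slope of a bundle is $\mu=\deg/\operatorname{rank}$.

The two results we prove are Theorems 1.1.2 and 1.1.4 of \cite{BFH}.

\begin{thm}\label{twostep}
Suppose that $\cF_1$ and $\cF_2$ are semistable bundles on $X$ with $\mu(\cF_1)<\mu(\cF_2)$, and that $\cE$ is a bundle with $\HN(\cE)\le\HN(\cF_1\oplus\cF_2)$. Then there is an exact sequence
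\[
0\to\cF_1\to\cE\to\cF_2\to0.
\]
\end{thm}

\begin{thm}\label{multistep}
Suppose that $\cF_1,\dots,\cF_k$ are semistable bundles on $X$ with $\mu(\cF_1)<\dots<\mu(\cF_k)$, and that $\cE$ is a bundle with $\HN(\cE)\le\HN(\cF_1\oplus\dots\oplus\cF_k)$. Then there are subbundles
\[
0=\cE_0\subset\cE_1\subset\dots\subset\cE_k=\cE
\qquad\text{with}\qquad \cE_i/\cE_{i-1}\simeq\cF_i .
\]
\end{thm}

The condition on polygons is necessary: given such a filtration, the associated graded of a subbundle of $\cE$ is a subsheaf of $\bigoplus\cF_i$ with the same rank and degree. We prove Theorem \ref{multistep} directly, and Theorem \ref{twostep} is the case $k=2$. In \cite[\S1.1]{BFH} the reader is challenged to construct one particular extension without diamonds; this is done in Example \ref{challenge}. We do not discuss the dimension formulas of \cite{BFH}, which are statements about diamonds.

\subsection{The strategy of the proof}

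Let $K$ be the fraction field of the ramified Witt vectors of $F$, and let $\Kd\subset K$ be the subfield of overconvergent elements. When $E=\Fq((\pi))$, these are the fields of formal and of convergent Laurent series in $\pi$ over $F$. A Frobenius module $M$ over $\Kd$ has two polygons. It defines a bundle $\cV(M)$ on $X$, which has an HN polygon, and it defines an isocrystal over $K$, which has a Newton polygon $\NP(M)$. The argument has two steps.

\begin{description}
\item[Step (1)] Given polygons $P\le Q$, we write down a module $M$ with $\HN(\cV(M))=P$ and $\NP(M)=Q$. Its Frobenius is the companion matrix of a polynomial with one term for each vertex of $P$, and one further term, with a small Teichm\"uller coefficient, for each interior vertex of $Q$. The further terms do not change the bundle, but they raise the Newton polygon to $Q$.
\item[Step (2)] For any $M$, we filter $\cV(M)$ so that the graded pieces are the semistable bundles given by the edges of $\NP(M)$, in order of \emph{increasing} slope.
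\end{description}

Theorem \ref{multistep} follows on taking $P=\HN(\cE)$ and $Q=\HN(\bigoplus\cF_i)$. Beyond the construction of the curve, we quote only Theorem \ref{classification} and the Dieudonn\'e--Manin theorem. The former serves only to write the given bundles as sums of $\cO(\lambda)$'s.

The tools are all classical. The two polygons of $M$ are, up to sign, Kedlaya's special and generic polygons \cite[\S5]{Ked05}. Step (2) is the reverse filtration of de Jong \cite[Propositions 5.5 and 5.8]{dJ}, and our proof of it is modelled on Kedlaya's \cite[\S5.4]{Ked05}. Step (1) uses Dwork's trick, together with the idea of controlling the Newton polygon of a deformation through the coefficients of a polynomial in Frobenius, as in Oort's Cayley--Hamilton method \cite{Oor}. The closest earlier work is that of Gleason, Ivanov and Zillinger \cite{GIZ}. They prove a relative and Tannakian form of the reverse filtration, which identifies the generic Newton strata in a v-stack of meromorphic bundles with the moduli of filtered bundles of \cite[\S V.3]{FS}. They also give a new proof that the stacks of bundles and of isocrystals have opposite topologies. The link between specializations of isocrystals and filtrations of bundles is therefore already present in their work. Our contribution is the observation that one explicit module over $\Kd$ proves Theorem \ref{multistep}, with no need for stacks or for any result on closures of strata.

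\section{Background on the curve and on Frobenius modules}

\subsection{The curve, and overconvergent Witt vectors}

Let $E^\circ$ and $F^\circ$ be the valuation rings of $E$ and $F$. Choose a uniformizer $\pi\in E$ and an element $\varpi\in F$ with $0<|\varpi|<1$. Let $W=W_{E^\circ}(F)$ be the ring of ramified Witt vectors, which is $F[[\pi]]$ in equal characteristic. Put $K=W[1/\pi]$, and let $v$ be the valuation of $K$ with $v(\pi)=1$. Each $x\in K$ has a unique expansion $x=\sum_{i\ge v(x)}[x_i]\pi^i$ with $x_i\in F$. The Frobenius automorphism, which fixes $E$, and the Gauss norms are
\[
\varphi(x)=\sum_i[x_i^q]\pi^i,
\qquad
|x|_\rho=\sup_i|x_i|\rho^i\in[0,\infty]\quad(0<\rho<1).
\]
The norm of a vector or matrix is the largest norm of an entry. Elements of finite norm satisfy
\[
|x\pm y|_\rho\le\max(|x|_\rho,|y|_\rho),\qquad |xy|_\rho\le|x|_\rho|y|_\rho .
\]
For the ring $B^b=\{x\in K:\sup_i|x_i|<\infty\}$ this is in \cite[\S1.4]{FF}, and the general case follows by truncating the expansions. Directly from the definitions, for $x\ne0$,
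\begin{equation}\label{norms}
|\varphi(x)|_{\rho^q}=|x|_\rho^q,
\qquad\text{and}\qquad
|x|_\rho\le(\rho/r)^{v(x)}\,|x|_r\quad\text{if }\rho\le r.
\end{equation}

We use the following standard description of the curve; see \cite[\S8.7]{KL} or \cite[\S II.1 and Proposition II.2.7]{FS}. The adic space $\cY=\Spa W_{E^\circ}(F^\circ)\smallsetminus\{\pi[\varpi]=0\}$ is the union of affinoid annuli $\cY_I$, indexed by the compact intervals $I\subset(0,1)$ with endpoints in $|F^\times|$. The ring $\cO(\cY_I)$ is the completion of $B^b$ for the norm $\sup_{\rho\in I}|\cdot|_\rho$. The Frobenius induces an automorphism $\phi$ of $\cY$ that carries $\cY_{[a^q,b^q]}$ onto $\cY_{[a,b]}$, and the adic curve is $\cX=\cY/\phi^{\Z}$. Vector bundles on $\cX$ and on $X$ form equivalent exact categories, which we identify.

Let $\cY_{<r}$ be the union of the $\cY_I$ with $I\subset(0,r)$. It meets every $\phi$-orbit, however small $r$ is, and $\cX$ is obtained from it by gluing along
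\begin{equation}\label{glue}
\phi\colon\cY_{<r^q}\xrightarrow{\ \sim\ }\cY_{<r}.
\end{equation}

\begin{defn}
Let $\Kd$ be the set of $x\in K$ such that $|x|_r<\infty$ for some $r\in(0,1)$.
\end{defn}

\begin{lemma}\label{field}
The set $\Kd$ is a $\pi$-adically dense subfield of $K$, and $\varphi(\Kd)=\Kd$. Summing the expansions defines a $\varphi$-equivariant ring homomorphism $\Kd\to\varinjlim_{r\to0}\cO(\cY_{<r})$.
\end{lemma}

\begin{proof}
By \eqref{norms}, a finite norm stays finite when the radius decreases. So $\Kd$ is a ring, and $\varphi(\Kd)=\Kd$. It contains $B^b$, hence is dense. A nonzero element of $\Kd$ is its leading term times $1-y$, for some $y\in\Kd\cap\pi W$. By \eqref{norms} we have $|y|_\rho\le1$ for small $\rho$. Then $1+y+\dots+y^{N-1}$ has norm at most $1$ and agrees with $(1-y)^{-1}$ modulo $\pi^N$, for every $N$. Thus $|(1-y)^{-1}|_\rho\le1$, and $\Kd$ is a field.

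By \eqref{norms} again, a sequence in $B^b$ that is bounded for $|\cdot|_r$ and tends to zero $\pi$-adically also tends to zero on every annulus $\cY_I$ with $I\subset(0,r)$. So if $|x|_r<\infty$, then all $|\cdot|_r$-bounded sequences in $B^b$ with $\pi$-adic limit $x$ converge on $\cY_{<r}$ to one and the same function. The partial sums of $x$ form such a sequence. This description is compatible with sums, products and $\varphi$.
\end{proof}

\subsection{Frobenius modules and their vector bundles}\label{ss:modules}

Let $L$ be a subfield of $K$ with $E\subset L=\varphi(L)$. A \emph{$\varphi$-module} over $L$ is a finite-dimensional $L$-vector space $M$ with a $\varphi$-semilinear bijection $\Phi$. In a basis we have $\Phi(x)=g\varphi(x)$ with $g\in\GL_n(L)$. A morphism from the module with matrix $g$ to the module with matrix $g'$ is a matrix $u$ such that
\begin{equation}\label{morphism}
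g'\varphi(u)=ug.
\end{equation}

\begin{defn}
Let $f=\sum_{i=0}^na_iT^{n-i}$ have coefficients in $L$, with $a_0=1$ and $a_n\ne0$. Then $M(f)$ is the $\varphi$-module with basis $e,\Phi e,\dots,\Phi^{n-1}e$ and relation $\sum_ia_i\Phi^{n-i}e=0$. Its matrix is the companion matrix of $f$, which has determinant $(-1)^na_n$. For $\lambda=d/h$ in lowest terms with $h>0$, put $D_\lambda=M(T^h-\pi^{-d})$. The field $L$ will be clear from the context.
\end{defn}

Let $M$ be a $\varphi$-module over $\Kd$ with matrix $g$. By Lemma \ref{field}, $g$ is an invertible matrix of functions on $\cY_{<r}$ for small $r$. Use it to glue the trivial bundle $\cO^n$ along \eqref{glue}. The result is a vector bundle $\cV(M)$ on $\cX$, which does not change when $r$ decreases. Any solution $u$ of \eqref{morphism} with entries in some $\cO(\cY_{<r})$ descends to a map of bundles. In particular $\cV$ is an additive functor. It is exact, because a short exact sequence of $\varphi$-modules splits as a sequence of vector spaces, and so gives a split exact sequence of bundles on $\cY_{<r}$ for small $r$. The usual definition of $\cO(\lambda)$ reads
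\[
\cO(\lambda)=\cV(D_\lambda).
\]

\subsection{Newton polygons}

Let $\breve E\subset\Kd$ be the field of those $x$ whose coefficients $x_i$ all lie in $\overline{\mathbf{F}}_q$. It is the completed maximal unramified extension of $E$.

\begin{thm}[Dieudonn\'e--Manin]\label{DM}
Every $\varphi$-module over $K$ or over $\breve E$ is a direct sum of modules $D_\lambda$, with uniquely determined multiplicities.
\end{thm}

See \cite{Man}, or \cite[\S14.6]{Ked10} for general $E$.

\begin{defn}
Let $M$ be a $\varphi$-module over $\Kd$, and write $M\otimes K\simeq\bigoplus_jD_{d_j/h_j}$. The \emph{Newton polygon} $\NP(M)$ is obtained by joining the vectors $(h_j,d_j)$ in order of decreasing slope.
\end{defn}

Our slopes are the negatives of the usual ones, so that $\NP(D_\lambda)=\HN(\cO(\lambda))$. The next lemma is classical, and we include its proof for completeness.

\begin{lemma}\label{newton}
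For $f=\sum_ia_iT^{n-i}$ over $\Kd$ as above, $\NP(M(f))$ is the upper convex hull of the points $(i,-v(a_i))$ with $a_i\neq0$.
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the slopes of $\NP(M(f))$ on the successive unit intervals. Extend scalars to $K(\pi^{1/N})$, where $N$ is a common denominator of the $\lambda_j$ and $\varphi$ fixes $\pi^{1/N}$. On a summand $D_\lambda$ of rank $h$, the operator $\pi^\lambda\Phi$ permutes a basis $b_0,\dots,b_{h-1}$ cyclically. It therefore fixes the vectors $\sum_j[\zeta^{q^j}]b_j$, which form a basis as $\zeta$ runs through a basis of $\mathbf{F}_{q^h}$ over $\Fq$. So the whole module has a basis $w_1,\dots,w_n$ with $\Phi w_j=\pi^{-\lambda_j}w_j$.

Suppose a vector lies in the span of $w_j,\dots,w_n$ and has $w_j$-coordinate $t$. Put $c_j=\pi^{-\lambda_j}\varphi(t)/t$, or $c_j=\pi^{-\lambda_j}$ if $t=0$. Then $\Phi-c_j$ sends the vector into the span of $w_{j+1},\dots,w_n$. Starting from $e$ and repeating, we obtain
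\[
(\Phi-c_n)\cdots(\Phi-c_1)e=0,\qquad v(c_j)=-\lambda_j.
\]
This must be the defining relation of $M(f)$. Expanding it expresses $a_i$ as a sum with one term of valuation $-\sum_{j\in J}\lambda_j$ for each $i$-element subset $J\subset\{1,\dots,n\}$. Hence $-v(a_i)\le\lambda_1+\dots+\lambda_i$. At a vertex of $\NP(M(f))$ only $J=\{1,\dots,i\}$ attains this bound, so equality holds there.
\end{proof}

\section{Step one: a module with two prescribed polygons}

\subsection{The construction}

Let $P\le Q$ be polygons on $[0,n]$, with $n\geq1$. Define
\begin{equation}\label{polynomial}
f_0=\sum_{(i,d)\text{ vertex of }P}\pi^{-d}\,T^{n-i},
\qquad
f=f_0+[\varpi]\sum_{\substack{(i,d)\text{ vertex of }Q\\ 0<i<n}}\pi^{-d}\,T^{n-i}.
\end{equation}
Both polynomials are monic of degree $n$, with constant term $\pi^{-P(n)}$.

\begin{thm}\label{stepone}
The $\varphi$-module $M=M(f)$ over $\Kd$ satisfies $\HN(\cV(M))=P$ and $\NP(M)=Q$.
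\end{thm}

\begin{remark}
Kedlaya showed that $\HN(\cV(M))\le\NP(M)$ for every $M$ \cite[\S5.5]{Ked05}. We do not use this inequality. Theorem \ref{stepone} says that it is the only relation between the two polygons.
\end{remark}

\subsection{Dwork's trick}

The following limit argument goes back to Dwork; compare \cite[\S6]{dJ} and \cite[\S11.1]{FF}.

\begin{lemma}\label{dwork}
Let $g_0\in\GL_n(E)$, let $g_1$ be an $n\times n$ matrix over $E$, and suppose that $g=g_0+[\varpi]g_1$ has the same determinant as $g_0$. Then the $\varphi$-modules over $\Kd$ with matrices $g_0$ and $g$ define isomorphic vector bundles.
\end{lemma}

\begin{proof}
Put $u_m=g\,\varphi(g)\cdots\varphi^{m-1}(g)\,g_0^{-m}$. Since $\varphi$ fixes $g_0$ and $g_1$, we have $\det u_m=1$, $g\varphi(u_m)=u_{m+1}g_0$, and
\[
u_{m+1}-u_m=[\varpi^{q^m}]\;g\,\varphi(g)\cdots\varphi^{m-1}(g)\,g_1\,g_0^{-m-1}.
\]
Choose $c\ge0$ such that $\pi^cg_0$, $\pi^cg_0^{-1}$ and $\pi^cg_1$ have entries in $E^\circ$. Each of the matrices $\varphi^j(g)$, $g_1$, $g_0^{-1}$ then has norm at most $\rho^{-c}$, so
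\[
|u_{m+1}-u_m|_\rho\le|\varpi|^{q^m}\rho^{-c(2m+2)}.
\]
This tends to zero uniformly for $\rho$ in any compact subinterval of $(0,1)$. Therefore $u_m$ converges to a matrix $u$ over $\cO(\cY)$ with $\det u=1$ and $g\varphi(u)=ug_0$. This matrix descends to the required isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{stepone}}

By Lemma \ref{newton}, $\NP(M(f_0))=P$. The module $M(f_0)$ is defined over $\breve E\subset\Kd$, so by Theorem \ref{DM} it is a direct sum of $D_\lambda$'s already over $\Kd$. Hence $\cV(M(f_0))$ is the corresponding sum of $\cO(\lambda)$'s, and its HN polygon is $P$. The companion matrices of $f_0$ and $f$ satisfy the hypotheses of Lemma \ref{dwork}, because the constant terms agree. Thus $\cV(M)\simeq\cV(M(f_0))$, which proves the first equality.

Now write $f=\sum_ia_iT^{n-i}$. Since $P\le Q$, we have $-v(a_i)\le Q(i)$ for all $i$, with equality for $i=0$ and $i=n$. If $(i,Q(i))$ is an interior vertex of $Q$, then $\pi^{Q(i)}a_i$ reduces modulo $\pi$ to $\varpi$ or to $1+\varpi$. Both are nonzero, so equality holds there too. Lemma \ref{newton} gives $\NP(M)=Q$. \qed

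\section{Step two: the reverse filtration}

\subsection{The key estimate}

This section proves the following result and deduces the main theorems. The proof follows \cite[\S5]{dJ} and \cite[\S5.4]{Ked05}.

\begin{thm}[de Jong]\label{steptwo}
Let $M$ be a $\varphi$-module over $\Kd$ with $M\otimes K\simeq\bigoplus_{i=1}^kD_{\lambda_i}^{m_i}$, where $\lambda_1<\dots<\lambda_k$. Then there are $\varphi$-submodules $0=M_0\subset M_1\subset\dots\subset M_k=M$ such that $M_i/M_{i-1}\simeq D_{\lambda_i}^{m_i}$ over $\Kd$.
\end{thm}

The point is that solutions of certain Frobenius equations are automatically overconvergent.

\begin{lemma}\label{overconvergence}
Let $h\ge1$, and let $A$ be an $n\times n$ matrix over $W\cap\Kd$. If $x\in W^n$ satisfies $\varphi^h(x)=Ax$, then $x\in(\Kd)^n$.
\end{lemma}

\begin{proof}
Choose $\rho$ with $|A|_\rho<\infty$. Fix $N\geq1$, and let $\tau\colon W^n\to W^n$ delete the terms $[x_i]\pi^i$ with $i\ge N$ from every entry. The map $\tau$ factors through reduction modulo $\pi^N$, commutes with $\varphi$, and does not increase $|\cdot|_\rho$. Put $y=\tau(x)$. Since $A$ has entries in $W$, we get $\varphi^h(y)=\tau(Ax)=\tau(Ay)$. Therefore
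\[
|y|_\rho^{q^h}\le|\varphi^h(y)|_\rho\le|A|_\rho\,|y|_\rho ,
\]
where the first inequality holds because $\rho^{iq^h}\le\rho^i$ for $i\ge0$. As $|y|_\rho$ is finite, it is at most $|A|_\rho^{1/(q^h-1)}$. This bound does not depend on $N$, so it also bounds $|x|_\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{steptwo}}

The standard bases of the summands $D_{\lambda_i}$ together form a basis $e_1,\dots,e_n$ of $M\otimes K$. Let $\Lambda$ be its $W$-span. Choose an integer $h\ge1$ with $h\lambda_i\in\Z$ for all $i$, and put $\Psi=\pi^{h\lambda_1}\Phi^h$. If $e_j$ belongs to a summand $D_{\lambda_i}$, then
\[
\Psi e_j=\pi^{h(\lambda_1-\lambda_i)}e_j.
\]
All these exponents are $\le0$, so $\Psi(\Lambda)\supset\Lambda$.

By Lemma \ref{field}, $M$ is dense in $M\otimes K$, so we can choose $e_j'\in M$ with $e'_j\equiv e_j$ modulo $\pi\Lambda$. The $e'_j$ form a $W$-basis of $\Lambda$, and hence also a $\Kd$-basis of $M$. In this basis $\Psi(x)=G\varphi^h(x)$ with $G\in\GL_n(\Kd)$. The inclusion $\Psi(\Lambda)\supset\Lambda$ reads $GW^n\supset W^n$, so $A=G^{-1}$ has entries in $W\cap\Kd$.

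If $e_j$ belongs to a summand $D_{\lambda_1}$, then $\Psi e_j=e_j$, and its coordinate vector $x\in W^n$ satisfies $\varphi^h(x)=Ax$. By Lemma \ref{overconvergence}, $e_j\in M$. The $\Kd$-span of these $e_j$ is a $\varphi$-submodule $M_1\simeq D_{\lambda_1}^{m_1}$, and $(M/M_1)\otimes K\simeq\bigoplus_{i\ge2}D_{\lambda_i}^{m_i}$. Induction on $k$, applied to $M/M_1$, finishes the proof. \qed

\subsection{Extensions and multi-step filtrations}

\begin{proof}[Proof of Theorems \ref{twostep} and \ref{multistep}]
By Theorem \ref{classification} we may write $\cF_i\simeq\cO(\lambda_i)^{m_i}$, with $\lambda_1<\dots<\lambda_k$. Let $M$ be the module of Theorem \ref{stepone} for $P=\HN(\cE)$ and $Q=\HN(\bigoplus_i\cF_i)$. Since $\HN(\cV(M))=P$, we have $\cV(M)\simeq\cE$. Since $\NP(M)=Q$, we have $M\otimes K\simeq\bigoplus_iD_{\lambda_i}^{m_i}$. Take the filtration $(M_i)$ of Theorem \ref{steptwo} and put $\cE_i=\cV(M_i)$. By exactness of $\cV$, the $\cE_i$ are subbundles of $\cE$, and
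\[
\cE_i/\cE_{i-1}\simeq\cV(D_{\lambda_i}^{m_i})=\cO(\lambda_i)^{m_i}\simeq\cF_i .\qedhere
\]
\end{proof}

\begin{example}\label{challenge}
The sequence requested in \cite[\S1.1]{BFH} is
\[
0\to\cO(-\tfrac12)^2\to\cO(\tfrac13)\oplus\cO(\tfrac65)\to\cO(\tfrac94)\to0 .
\]
The two polygons are drawn in Figure \ref{fig}, and \eqref{polynomial} becomes
\[
f=T^8+[\varpi]\pi^{-9}T^4+\pi^{-6}T^3+\pi^{-7}.
\]
By Lemma \ref{dwork}, deleting the second term does not change the bundle, so $\cV(M(f))\simeq\cO(\frac65)\oplus\cO(\frac13)$. With that term present, the Newton polygon has edges $(4,9)$ and $(4,-2)$. Theorem \ref{steptwo} gives an exact sequence $0\to D_{-1/2}^2\to M(f)\to D_{9/4}\to0$ over $\Kd$, and $\cV$ turns it into the sequence above.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.4cm]
\draw[thick] (0,0) -- node[above left]{$Q$} (4,9) -- (8,7);
\draw[thick,dashed] (0,0) -- node[below right]{$P$} (5,6) -- (8,7);
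\fill (0,0) circle (1.6pt) node[left]{$T^8$};
\fill (4,9) circle (1.6pt) node[above]{$[\varpi]\pi^{-9}T^4$};
\fill (5,6) circle (1.6pt) node[below right]{$\pi^{-6}T^3$};
\fill (8,7) circle (1.6pt) node[right]{$\pi^{-7}$};
\end{tikzpicture}
\caption{The polygons of Example \ref{challenge}. Each vertex is labelled by the term it contributes to $f$.}\label{fig}
\end{figure}

\begin{thebibliography}{BFH+22}

\bibitem[BFH+22]{BFH}
C.~Birkbeck, T.~Feng, D.~Hansen, S.~Hong, Q.~Li, A.~Wang, and L.~Ye, \emph{Extensions of vector bundles on the Fargues--Fontaine curve}, J. Inst. Math. Jussieu \textbf{21} (2022); arXiv:1705.00710.

\bibitem[CT22]{CT}
M.~Chen and J.~Tong, \emph{Weakly admissible locus and Newton stratification in $p$-adic Hodge theory}, arXiv:2203.12293.

\bibitem[dJ98]{dJ}
A.~J. de~Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. \textbf{134} (1998), 301--333.

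\bibitem[FF18]{FF}
L.~Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[FS21]{FS}
L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GIZ23]{GIZ}
I.~Gleason, A.~B. Ivanov, and F.~Zillinger, \emph{Meromorphic vector bundles on the Fargues--Fontaine curve}, arXiv:2307.00887.

\bibitem[Han17]{Han}
D.~Hansen, \emph{Degenerating vector bundles in $p$-adic Hodge theory}, preprint, 2017.

\bibitem[HP04]{HP}
U.~Hartl and R.~Pink, \emph{Vector bundles with a Frobenius structure on the punctured unit disc}, Compos. Math. \textbf{140} (2004), 689--716.

\bibitem[Hon20]{Hon1}
S.~Hong, \emph{On certain extensions of vector bundles in $p$-adic geometry}, arXiv:2002.06706.

\bibitem[Hon22]{Hon2}
S.~Hong, \emph{Extensions of vector bundles on the Fargues--Fontaine curve II}, arXiv:2203.12838.

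\bibitem[Ked05]{Ked05}
K.~S. Kedlaya, \emph{Slope filtrations revisited}, Doc. Math. \textbf{10} (2005), 447--525.

\bibitem[Ked10]{Ked10}
K.~S. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Stud. Adv. Math., vol.~125, Cambridge Univ. Press, 2010.

\bibitem[KL15]{KL}
K.~S. Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

\bibitem[Man63]{Man}
Yu.~I. Manin, \emph{The theory of commutative formal groups over fields of finite characteristic}, Russian Math. Surveys \textbf{18} (1963), no.~6, 1--83.

\bibitem[Oor00]{Oor}
F.~Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. (2) \textbf{152} (2000), 183--206.

\bibitem[Vie24]{Vie}
E.~Viehmann, \emph{On Newton strata in the $B_{\mathrm{dR}}^+$-Grassmannian}, Duke Math. J. \textbf{173} (2024).

\end{thebibliography}

\end{document}
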